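# A dense set of homoclinic bifurcations of quasi-periodic orbits in mechanical systems with 1:2 internal resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a harmonically forced system with 1:2 internal resonance, a branch of quasi-periodic orbits can end in a homoclinic bifurcation, where its modulation period diverges. Two such bifurcations have been computed for a pair of coupled oscillators. Here we prove that they occur in every weakly damped 1:2 resonant system with nonzero conservative quadratic coupling and a forced lower mode, whatever the ratio of the modal dampings. In the four-dimensional reduced-order model, they are dense in intervals of the forcing frequency, and each one terminates a branch of quasi-periodic orbits. We also locate a family of them by an explicit asymptotic formula. Any finite number of the homoclinic orbits, together with compact pieces of their branches of tori, persists in the full system with arbitrarily many degrees of freedom. The proofs use no numerical computation.

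## 1 Introduction

When one natural frequency of a structure is close to twice another, quadratic nonlinearity couples the two modes at leading order. If the lower mode is driven near resonance, the forced response curve of periodic orbits is M-shaped, and its central part is unstable between two secondary Hopf points [2,3]. The quasi-periodic orbits born at these points generate frequency combs. Their slow modulation obeys amplitude equations that go back to Sethna [4] and that also describe second-harmonic generation in an optical cavity [5].

Liang, Jain and Li [1], building on [2], computed these quasi-periodic orbits as limit cycles of reduced-order models (ROMs) on spectral submanifolds (SSMs). They found period-doubling cascades, isolas and homoclinic bifurcations. The homoclinic bifurcations, two on one response curve, were obtained by numerical continuation for one pair of oscillators. This leaves open whether they occur in general and how many there can be.

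Analytical results on global bifurcations concern other settings. Banerjee and Bajaj [6] applied Melnikov's method to the undamped amplitude equations and treated damping numerically. The methods of [7–9] detect homoclinic orbits to slow manifolds near resonance, and our construction of two-pulse orbits is in their spirit. In our problem, however, the forcing acts on the slow manifold only at second order. We know of no proof that the damped equations with the lower mode forced have a homoclinic orbit.

Here we show that homoclinic bifurcations are dense in frequency intervals. The undamped system has two loops homoclinic to one saddle. Under weak damping, a trip along one loop raises the Hamiltonian and a trip along the other lowers it. An orbit can return to the saddle when a sequence of these gains and losses cancels, and such cancellations occur in every subinterval.

Several ideas are borrowed. Hamiltonian saddles with several loops were studied by Turaev and Shilnikov [10], and our configuration is known as homoclinic bellows [11]. Steering a slow variable by a symbolic sequence appears in [12]. The density argument is modelled on the blenders of Bonatti and Díaz [13], and the birth of a cycle from a loop follows Shilnikov [14].

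Section 2 states the results. Section 3 constructs the two loops and computes their Melnikov integrals. Section 4 adds damping, Section 5 returns to the full system, and Section 6 concludes.

## 2 An analytical framework via the resonant normal form

### 2.1 Problem statement

In mass-normalized modal coordinates, consider

$$\ddot x_j+\omega_j^2x_j+\partial_jV(\boldsymbol x)+\eta\mu\sum_{k=1}^n c_{jk}\dot x_k+N_j(\boldsymbol x,\dot{\boldsymbol x})=\eta^2f_j\cos\Omega t,\qquad 1\le j\le n. \tag{1}$$

Here $V$ is a cubic form, and the $N_j$ are smooth functions of order three or higher. The forcing amplitude is $\epsilon=\eta^2\ll1$, and $\mu$ measures damping relative to $\sqrt\epsilon$. We introduce detunings by

$$\Omega=\omega_1+\eta\delta,\qquad \omega_2=2\omega_1-\eta\Delta ,$$

and assume:

- **(A1)** $g=\partial_1^2\partial_2V\ne0$ and $f_1\neq0$.
- **(A2)** $m_j=c_{jj}/2>0$ for all $j$.
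- **(A3)** At $\eta=0$ the frequencies are positive and distinct, and $\omega_1+\omega_1=\omega_2$ is the only relation of the form $\omega_j+\omega_k=\omega_l$.

### 2.2 The reduced-order model

To leading order in $\eta$, the complex amplitudes of the two resonant modes satisfy (see Sect. 5.1)

$$u'=-(\mu m_1+i\delta)u-\bar uv+F,\qquad v'=-\big(\mu m_2+i(2\delta+\Delta)\big)v+u^2, \tag{2}$$

with $F=|gf_1|/(16\omega_1^2)$. Equilibria of (2) represent periodic responses. Limit cycles represent the invariant two-tori that carry quasi-periodic responses [2].

Complex conjugation reverses the signs of $\delta$ and $\Delta$, so we take $\delta>0$. Define $R>0$ and $a\in(0,1)$ by

$$\delta=Ra^2,\qquad F=\sqrt2\,R^2a(1-a^2). \tag{3}$$

Then $a$ increases with $\delta$, and $a^3\sim\sqrt2\,\delta^2/F$ as $\delta\to0$. For small $a$, $\mu$ and $\Delta$, system (2) has a saddle $O$ with two stable and two unstable real eigenvalues. It represents the unstable periodic response in the valley of the M-shaped curve.

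### 2.3 Main results

We call a homoclinic orbit *generic* if the tangent spaces of $W^u(O)$ and $W^s(O)$ along it meet only in the flow direction, and the distance between these manifolds crosses zero with nonzero speed as $\delta$ varies.

**Theorem 1.** *Fix any $F,m_1,m_2>0$. There are $\delta_0>0$ and a countable set $\mathcal E$ with the following property. Every $\delta_*\in(0,\delta_0)\setminus\mathcal E$ is interior to a closed interval $J$ on which the following hold for all sufficiently small $\mu>0$ and $|\Delta|$.*

1. *The values $\delta_h$ at which (2) has a generic orbit homoclinic to $O$ are dense in $J$.*
2. *Each such value that we construct is the endpoint of a branch of hyperbolic limit cycles. Their period is $\alpha_u^{-1}\ln(1/|\delta-\delta_h|)+O(1)$, where $\alpha_u$ is the smaller positive eigenvalue of $O$.*
3. *There is an analytic function*
$$\varrho(\delta)=1+\frac{8m_1}{\pi(m_1+m_2)}\,a\ln\frac1a+O(a) \tag{4}$$
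*that locates homoclinic values. If $\Delta=0$ and $\varrho(\delta_{k,l})=k/l$ at an interior point $\delta_{k,l}$ of $J$, then as $\mu\to0$ there is a homoclinic orbit with $k+l$ rounds at $\delta=\delta_{k,l}+O(\mu\ln(1/\mu))$.*

*The statements remain true if $\eta$ times a fixed smooth family of vector fields is added to (2), with $|\eta|\le\mu^2$.*

The last sentence covers SSM-based ROMs of any truncation order, provided their coefficients remain smooth as the damping tends to zero. It is not necessary that $\Delta$ be small relative to $\mu$.

**Theorem 2.** *Assume (A1)–(A3) and fix $J,\mu,\Delta$ as in Theorem 1. Choose finitely many of the values $\delta_h$ in the interior of $J$, and a compact piece of the branch of limit cycles of each. For all sufficiently small $\eta$:*

1. *For each chosen $\delta_h$, system (1) has an orbit homoclinic to a saddle periodic orbit at a frequency $\Omega=\omega_1+\eta\delta_h+O(\eta^2)$.*
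2. *Every limit cycle on the chosen pieces persists as an invariant two-torus of (1).*

Thus, for any $N$ and small enough $\eta$, each of $N$ equal parts of the interval $\omega_1+\eta J$ contains a homoclinic frequency of the full system.

## 3 The undamped system

### 3.1 Setup

Let $\mu=\Delta=0$. Substitute $u=Re^{i\pi/4}(x+iy)$ and $v=iR(p+iq)$, and multiply time by $R$. With $f=a(1-a^2)$, we obtain

$$\begin{aligned}\dot x&=f+a^2y-px-qy,& \dot p&=x^2-y^2+2a^2q,\\ \dot y&=-f-a^2x+py-qx,& \dot q&=2xy-2a^2p.\end{aligned} \tag{5}$$

The saddle is $O=(x,y,p,q)=(a,a,1,0)$. The system is reversible under $(x,y,p,q)\mapsto(y,x,p,-q)$. Define

$$E=x^2+y^2+p^2+q^2,\qquad L=2xyp+q(y^2-x^2),\qquad H=L-2f(x+y)-a^2E.$$

Then $\nabla H=(2\dot y,-2\dot x,\dot q,-\dot p)$, so (5) is Hamiltonian. Damping adds $-(\mu/R)(m_1x,m_1y,m_2p,m_2q)$ to the vector field. Along a loop $\Gamma$, it changes $H$ to first order by $\mu M/R$, where

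$$M=-\oint_\Gamma\big[2m_1(x\,dy-y\,dx)+m_2(p\,dq-q\,dp)\big]. \tag{6}$$

Write $\Lambda=\ln(1/a)$.

**Proposition 1.** *For small $a$, system (5) has two orbits $\Gamma_\sigma$, $\sigma=\pm1$, that are homoclinic to $O$ and depend analytically on $a$. Along each, $W^u$ and $W^s$ intersect transversally within the level of $H$. Both leave $O$ along the same half of the weak unstable eigendirection, and both return along the same half of the weak stable one. Their integrals (6) are*

$$M_\sigma=-4\pi\sigma(m_1+m_2)\,a+16m_1a^2\Lambda+O(a^2). \tag{7}$$

The rest of this section is the proof.

### 3.2 Passage through a pulse

Let $E_*=1+2a^2$ be the value of $E$ at $O$. On the level of $H$ through $O$,

$$L-2f(x+y)=-2a^2+4a^4+a^2(E-E_*). \tag{8}$$

Put $\Theta=pq-2xy$. Direct differentiation gives

$$\dot E=2f(x-y),\qquad \dot\Theta=L-2f(x+y)+4fx+4qx^2+2a^2(2x^2+2q^2-E). \tag{9}$$

We use $E$ and $\Theta$ as slow variables and an angle as time. Set

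$$p=r\cos\vartheta,\quad y=r\sin\vartheta,\quad \vartheta=a+\sigma\varphi,\quad S=\sigma\sin\varphi,\quad c=\cos\varphi,$$

with $a\le\varphi\le\pi-a$, so that $|S|\ge a/2$. Set also

$$x=aX,\quad q=aQ,\quad E=E_*+ae,\quad \Theta=-2a^2+a\theta .$$

We allow complex $e,\theta$ of modulus at most 20. The remainders below are then holomorphic in $(e,\theta)$. By Cauchy's estimate, they keep their order under differentiation on smaller domains.

Let $p_0,y_0$ be the values of $p,y$ at $r=\sqrt E$. Then $p_0=c+O(a)$ and $y_0=S+ac+O(a|S|)$. For bounded $X,Q$, the definition of $\Theta$ and equation (8) read

$$\begin{aligned}-2y_0X+p_0Q&=\theta-2a+O(a^2),\\ 2(y_0p_0-a)X+y_0^2Q&=2(y_0-a)+O(a^2).\end{aligned}$$

The determinant on the left is $-2(Ey_0-ap_0)=-2S(1+O(a))$, so the inverse matrix is $O(1/a)$. The remainders have derivatives $O(a^2)$ in $(X,Q)$. The contraction principle therefore gives a unique solution in a fixed large ball, and Cramer's rule yields

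$$X=c-\tfrac12\theta S+\frac{a\,c(c-1)}{S}+O(a),\qquad Q=2S+\theta c+O(a). \tag{10}$$

Hence $(e,\theta,\varphi)$ are coordinates on this part of the level of $H$.

From (5),

$$r^2\dot\vartheta=r^2y-fp-px(q+a^2)-y(x^2+2a^2q).$$

Since $x$, $q$ and $r-1$ are $O(a)$, it follows that

$$\dot\vartheta=y-ap+O(a^2),\qquad \dot\varphi=(1+O(a))\sin\varphi . \tag{11}$$

Equations (8) and (9) give $\dot e=-2S+O(a)$ and $\dot\theta=4a(X-1)+O(a^2)$. Therefore

$$\frac{de}{d\varphi}=-2\sigma+O\Big(\frac a{\sin\varphi}\Big),\qquad \frac{d\theta}{d\varphi}=-4a\tan\frac\varphi2+O\Big(a+\frac{a^2}{\sin^2\varphi}\Big). \tag{12}$$

These estimates also hold at $\varphi=\pi-ab$ for complex $b$ with $|b-\sqrt2|<1/4$. There (10) gives

$$(x-y)/a=\sigma(2/b-b)+O(a).$$

By Rouché's theorem, an orbit crosses the section $\{x=y\}$ transversally at $b=\sqrt2+O(a)$, and $b$ is holomorphic in the initial data.

Start at $\varphi=a$ with data $(e_0,\theta_0)$ of modulus at most 5. Integrating (12) and using (10), we find on that section

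$$e=e_0-2\pi\sigma+O(a\Lambda),\qquad q/a=-\theta_0+8a\Lambda+O(a). \tag{13}$$

Both estimates hold in the $C^1$ sense.

### 3.3 Two transverse homoclinic loops

Near $O$, put $x=aX$ and $y=aY$. Then (5) is a slow-fast system with small parameter $a^2$. Its critical manifold

$$X=\frac{p-q}{p^2+q^2},\qquad Y=\frac{p+q}{p^2+q^2}$$

is normally hyperbolic. The reduced flow on it is

$$p'=2q-\frac{4pq}{(p^2+q^2)^2},\qquad q'=\frac{2(p^2-q^2)}{(p^2+q^2)^2}-2p .$$

This flow has a saddle at $(1,0)$, with eigenvalues $\pm2\sqrt3$ and unstable direction $p-1=-q/\sqrt3$.

By Fenichel's theory [15], the slow manifold and its fast unstable fibres persist and depend on $a^2$ with any prescribed finite smoothness. Near $O$, the manifold $W^u(O)$ is the union of the fibres over the slow unstable curve. At $a=0$ these fibres are straight lines with $(p,q)$ constant.

Label a fibre by the $q$-coordinate $a\kappa$ of its base point, with $|\kappa|\le1$. It meets the section $\varphi=a$ transversally at $Y=1+\sigma+O(a)$. At that point,

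$$(e_0,\theta_0)=(-2\kappa/\sqrt3,\ \kappa)+O(a)$$

in the $C^1$ sense. By (13), $W^u(O)$ meets $\{x=y\}$ in the curve

$$q/a=-\kappa+8a\Lambda+O(a),\qquad e=-2\kappa/\sqrt3-2\pi\sigma+O(a\Lambda). \tag{14}$$

Within the level of $H$, the pair $(q/a,e)$ gives coordinates on this section, and the reversor acts by $(q,e)\mapsto(-q,e)$. The curve (14) crosses $q=0$ exactly once, at

$$\kappa=8a\Lambda+O(a)>0. \tag{15}$$

The crossing point is fixed by the reversor, so its orbit $\Gamma_\sigma$ is homoclinic.

The mirror image of (14) lies in $W^s(O)$. The two curves have tangents $(\mp1,-2/\sqrt3)+o(1)$, so they cross transversally. Transversality gives analytic dependence on $a$.

Since $\kappa>0$ for both signs of $\sigma$, both loops leave $O$ along the half $q>0$ of the weak unstable direction. Reversibility gives the statement about their return.

### 3.4 Melnikov integrals

By reversibility, each integral in (6) is twice its value on the first half of the loop. Consider first the part from $\varphi=a$ to the section $\{x=y\}$. By (11) it lasts a time $2\Lambda+O(1)$. On it, the integrals of $c$, $p$, $|S|$ and $a/|S|$ with respect to time are $O(1)$. Thus (10) and (11) give

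$$\int x\,dt=O(a),\qquad \int y\,dt=\sigma\pi+O(a).$$

From (5) and (8),

$$\begin{aligned}x\dot y-y\dot x&=L-f(x+y)-a^2(x^2+y^2)=f(x+y)-2a^2+O(a^2S^2+a^3),\\ p\dot q-q\dot p&=L-2a^2(p^2+q^2)=2f(x+y)-4a^2+O(a^2S^2+a^3).\end{aligned}$$

The two integrals over this part are therefore

$$\sigma\pi a-4a^2\Lambda+O(a^2)\qquad\text{and}\qquad 2\sigma\pi a-8a^2\Lambda+O(a^2).$$

Before $\varphi=a$, the orbit converges exponentially, in backward time, to a monotone slow orbit. So $x$ and $y$ have size and total variation $O(a)$. Likewise, $p-1$ and $q$ have size and total variation $O(a\kappa+a^2)$.

This earlier part contributes $O(a^2)$ to the first integral. By (15), it contributes $a\kappa+O(a^2)=8a^2\Lambda+O(a^2)$ to the second. Adding the contributions and doubling gives (7). ∎

## 4 The weakly damped system

### 4.1 Setup

By (7), $M_+$ and $M_-$ have opposite signs, and $\varrho=|M_-/M_+|$ satisfies (4). This analytic function is not constant, because it tends to 1 as $a\to0$ without being equal to 1.

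At $\mu=0$, the eigenvalues of $O$ are $\pm\alpha$ and $\pm\beta$, with $\beta/\alpha\to\infty$ as $a\to0$ (Appendix A). Let $\mathcal E$ be the countable set on which $\varrho'=0$ or $\beta/\alpha$ is rational. Fix a small $\delta_*\notin\mathcal E$.

A small $\Delta$ keeps the undamped system Hamiltonian. The loops persist by transversality, and the estimates below are uniform in $\Delta$. The additional term in Theorem 1 is treated as one more parameter. It enters the expansions in $\mu$ only through their $O(\mu^2)$ terms, so we suppress it.

We use the Sternberg–Chen theorem with parameters [16]. Suppose that a smooth family has a hyperbolic equilibrium with simple real eigenvalues at a base parameter value. Then, for each finite $k$, the family is locally conjugate to a polynomial family containing only monomials that are resonant at that value. The conjugacy is $C^k$ jointly in the state and the parameters.

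Take $k=6$. Since $\beta/\alpha$ is irrational at $\delta_*$, a change of time gives

$$\dot w=w,\qquad \dot s=-(1+\nu)s,\qquad \dot\xi=-\beta_1\xi,\qquad \dot\zeta=\beta_2\zeta . \tag{16}$$

Here $\nu,\beta_1,\beta_2$ depend only on $I=sw$, $K=\xi\zeta$ and the parameters. For small $\delta_*$ we have $\beta_1,\beta_2\ge12$.

We rescale so that (16) holds on a neighbourhood of the unit cube, and introduce two sections:

- $\Sigma=\{w=1\}$, with coordinates $(\xi,\zeta,\tilde h)$, where $\tilde h=s$.
- $\Sigma'=\{s=1\}$, with coordinates $(\xi',\zeta',h)$, where $h=w$.

Locally, $W^u\cap\Sigma=\{\xi=\tilde h=0\}$ and $W^s\cap\Sigma'=\{\zeta'=h=0\}$. By Proposition 1, we can choose signs and scale so that $\Gamma_\sigma$ crosses $\Sigma$ at $(0,\zeta_\sigma,0)$ and $\Sigma'$ at $(\xi_\sigma,0,0)$, with $|\xi_\sigma|,|\zeta_\sigma|<1/2$.

At $\mu=0$, the quadratic part of $H$ is $\gamma sw+\gamma'\xi\zeta$, with $\gamma\ne0$. Write $\ell=\ln(1/\mu)$.

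### 4.2 Return maps

**Lemma 1 (passage near the saddle).** *Given $|\xi'|,|\zeta|\le1$ and a small $h>0$, there is a unique orbit in the cube from $(\xi',\zeta',h)\in\Sigma'$ to $(\xi,\zeta,\tilde h)\in\Sigma$. For a function $D$ of $h$ and the parameters, the quantities $\xi$, $\zeta'$ and $\tilde h-D(h)$ are $O(h^9)$, together with their first derivatives.*

*If $h/\mu$ lies in a compact subset of $(0,\infty)$, then*

$$D=h+O(\mu^2\ell),\qquad \partial_hD=1-\nu_*\mu\ell+O(\mu),\qquad \partial_\delta D=O(\mu^2\ell),$$

*with $\nu_*>0$. For fixed $\mu>0$, the function $D$ and its first derivatives tend to zero as $h\to0$.*

The proof is in Appendix B.

**Lemma 2 (passage along a loop).** *The map $\Sigma\to\Sigma'$ along $\Gamma_\sigma$ has $\partial\zeta'/\partial\zeta\neq0$. It can be solved for $(\xi',\zeta,\tilde h)$ as $C^3$ functions of $(\xi,\zeta',h)$ and the parameters. These have the Taylor expansion*

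$$\tilde h=h-\frac{\mu M_\sigma}{R\gamma}+O(|\xi|+|\zeta'|+h^2+\mu^2). \tag{17}$$

*Proof.* First let $\mu=0$. Along $\Gamma_\sigma$ in the local unstable manifold, the variational equation has a solution with $ds=1/w$ and $d\xi=0$. The value of $dH$ on this solution is constant. Since $H$ is constant on $W^u$, that value is $\partial_sH/w$, which tends to $\gamma$ at $O$.

Hence $\partial_{\tilde h}H=\gamma$ at $(0,\zeta_\sigma,0)$. In the same way, $\partial_hH=\gamma$ at $(\xi_\sigma,0,0)$. Conservation of $H$ now gives

$$\gamma\,d\tilde h+\partial_\xi H\,d\xi=\gamma\,dh+\partial_{\zeta'}H\,d\zeta' .$$

The image of $\partial_\zeta$ is tangent to the level of $H$. If its $\zeta'$-component vanished, so would its $h$-component, and it would be tangent to $W^s$. Transversality therefore gives $\partial\zeta'/\partial\zeta\ne0$.

The displayed identity shows that this number is the determinant of $\partial(\zeta',h)/\partial(\zeta,\tilde h)$, so the implicit function theorem applies. The identity also shows that $\partial_h\tilde h=1$ at fixed $\xi,\zeta'$. Finally, Melnikov's formula gives $\gamma\tilde h=-\mu M_\sigma/R+O(\mu^2)$ at $\xi=\zeta'=h=0$. ∎

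Interchanging the labels if necessary, assume $M_+/\gamma>0$. Define

$$\rho=|M_-/M_+|^{1/2},\qquad \xi=\mu^3X,\qquad \tilde h=\mu\,\frac{|M_+M_-|^{1/2}}{R|\gamma|}\,z .$$

From now on, $X$ has this meaning. On a small interval $J$ about $\delta_*$, we use $\rho$ as the parameter in place of $\delta$. Decreasing $\delta_0$, we may assume $|\rho^{\pm1}-1|<0.01$.

Fix any $z_{\max}\ge6$. Let an orbit start at $(X,\zeta,z)\in\Sigma$, follow $\Gamma_\sigma$, pass $O$, and reach $(X_1,\zeta_1,z_1)\in\Sigma$. For $z_1\in[1/2,z_{\max}]$, Lemma 1 can be solved for $h$. We combine it with Lemma 2 and eliminate $\xi'$ and $\zeta'$ by a contraction with constant $O(\mu^9)$. The result is

$$X_1=\mathsf P_\sigma,\qquad \zeta=\mathsf Q_\sigma,\qquad z=z_1-\sigma\rho^{-\sigma}+\mathsf R_\sigma . \tag{18}$$

The right-hand sides are functions of $(X,\zeta_1,z_1,\rho)$, defined for $|X|,|\zeta_1|\le1$. The two lemmas give $|\mathsf Q|<1$ and

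$$\begin{gathered}\|\mathsf P\|_{C^1}=O(\mu^3),\qquad \mathsf Q_X,\ \mathsf Q_{\zeta_1},\ \mathsf R_X,\ \mathsf R_{\zeta_1}=O(\mu^2),\qquad \mathsf Q_{z_1}=O(\mu),\\ \mathsf Q_\rho=O(1),\qquad \mathsf R,\ \mathsf R_\rho=O(\mu\ell),\qquad \mathsf R_{z_1}=\nu_*\mu\ell+O(\mu)>0 .\end{gathered} \tag{19}$$

Thus a backward step changes $z$ by about $\mp1$, and it slightly expands the $z$-direction.

### 4.3 Homoclinic bifurcations of quasi-periodic orbits

We follow $W^s(O)$ backward. Let $[\rho_1,\rho_2]$ correspond to an arbitrary subinterval of $J$. Consider $C^1$ families of curves in $\Sigma$,

$$\zeta=\phi(X,\rho),\qquad z=\chi(X,\rho),\qquad |X|\le1 .$$

Call such a family *admissible* if it lies in $W^s(O)$ and

$$|\phi|\le1,\qquad |\phi_X|,|\chi_X|\le\mu,\qquad \chi_\rho\ge\tfrac12,\qquad |\phi_\rho|\le B\chi_\rho ,$$

where $B$ is a large constant independent of $\mu$. By Lemma 2, the preimage of $\{\zeta'=h=0\}$ along $\Gamma_-$ is admissible, with $\chi=\rho+O(\mu)$.

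**Lemma 3.** *Let $\mu$ be small. If an admissible family has $\chi\in[1/2,z_{\max}]$, then its preimage under (18) is an admissible family $(\hat\phi,\hat\chi)$, for either sign $\sigma$. Moreover,*

$$\inf\hat\chi_\rho\ge\inf\chi_\rho+\tfrac12,\qquad |\hat\chi(0,\rho)-\chi(0,\rho)+\sigma|\le0.02 .$$

*Proof.* The equation

$$X_1=\mathsf P\big(X,\phi(X_1,\rho),\chi(X_1,\rho),\rho\big)$$

has a unique solution by contraction. Put $d=\chi_\rho(X_1,\rho)\ge1/2$. Then $\partial_XX_1=O(\mu^3)$ and $\partial_\rho X_1=O(\mu^3d)$. The total derivatives of $z_1$ and $\zeta_1$ in $\rho$ are therefore $d(1+O(\mu^4))$ and $O(Bd)$.

Differentiating (18) gives $\hat\phi_X,\hat\chi_X=O(\mu^2)$ and

$$\hat\chi_\rho=\big(1+\nu_*\mu\ell+O(\mu)\big)d+\rho^{-\sigma-1}+O(\mu\ell)\ \ge\ d+\tfrac12 .$$

It also gives $|\hat\phi_\rho|\le C+O(\mu d)\le B\hat\chi_\rho$, once $B$ is large compared with the constant $C$ that bounds $\mathsf Q_\rho$. The last assertion follows directly from (18). ∎

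*Proof of Theorem 1(1).* Start with the family above. Write $z^{(n)}(\rho)=\chi(0,\rho)$ for the $n$th family, so that $z^{(1)}=\rho+O(\mu)$. Apply Lemma 3 repeatedly, taking $\sigma=-1$ if $z^{(n)}(\rho_1)<2$ and $\sigma=+1$ otherwise. This keeps $z^{(n)}(\rho_1)$ in $[0.97,3.02]$.

The function $z^{(n)}$ is increasing, and its range has width

$$W_n\ge\tfrac n2(\rho_2-\rho_1),\qquad W_{n+1}\le W_n+0.04 .$$

Stop at the first $n$ with $W_n\ge2$. Up to that point all values are below 6, so the lemma applies at every step.

The range of $z^{(n)}$ now contains $[j-\frac14,j+\frac14]$ for some $j\in\{2,3,4\}$. Restrict $\rho$ to the preimage of this interval, and apply the lemma $j$ more times with $\sigma=+1$. Before each of these steps, the values are at least $0.69$. After the last step, the values at the two endpoints have opposite signs.

Hence $\chi(0,\rho_h)=0$ for some $\rho_h\in(\rho_1,\rho_2)$. The point $(X,\zeta,z)=(0,\phi(0,\rho_h),0)$ lies in both $W^u(O)$ and $W^s(O)$.

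In $\Sigma$, the stable curve is a graph over $X$, while the unstable curve is the $\zeta$-axis. Their distance $\chi(0,\rho)$ has positive derivative. So the homoclinic orbit is generic. The bound on $\mu$ did not depend on $[\rho_1,\rho_2]$, and density follows. ∎

*Proof of Theorem 1(3).* With the present labels, let $\rho^2=k/l$ at the given point. If the labels were interchanged, interchange $k$ and $l$ as well. Take $z_{\max}\ge2l+1$. Pull back the local stable manifold $l$ times along $\Gamma_-$ and then $k$ times along $\Gamma_+$. Near the given point, all intermediate values of $\chi$ lie in $[1/2,z_{\max}]$. By (18),

$$\chi(0,\rho)=l\rho-k/\rho+O(\mu\ell).$$

This function has a zero at $\rho=\sqrt{k/l}+O(\mu\ell)$. ∎

### 4.4 Branches of quasi-periodic orbits

*Proof of Theorem 1(2).* Fix $\mu$ and one of the orbits just constructed. Let $\mathcal G$ be the map along the whole orbit, from its first crossing of $\Sigma$ to its last crossing of $\Sigma'$.

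The cone $|dX|,|dz|\le\mu|d\zeta|$ is invariant under the return maps. Indeed, on this cone (19) gives $|d\zeta|=O(\mu^2)|d\zeta_1|$, and then $|dX_1|,|dz_1|=O(\mu^2)|d\zeta_1|$. Together with Lemma 2 for the last round, this shows that $\partial\zeta'/\partial\zeta\ne0$ for $\mathcal G$. We can therefore write $\mathcal G$ in the form

$$(\xi',\zeta,h)=\mathcal G^\times(\xi,\zeta',\tilde h;\rho).$$

The preimage of $\{\zeta'=h=0\}$ is a graph over $\xi$, so $\partial h/\partial\tilde h\ne0$ in this form. Since $\chi_\rho\neq0$, we also have $\partial_\rho h\ne0$ at $(0,0,0;\rho_h)$.

Let $\mathcal L:(\xi',\zeta,h)\mapsto(\xi,\zeta',\tilde h)$ be the map of Lemma 1, extended by zero to $h\le0$. It is $C^1$, and its derivative vanishes at $h=0$. By the implicit function theorem, $\mathcal G^\times\circ\mathcal L$ has a $C^1$ family of fixed points. Along this family, $h(\rho_h)=0$ and $h'(\rho_h)\ne0$.

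On the side where $h>0$, the fixed point is a periodic orbit. It spends a time $\alpha_u^{-1}\ln(1/h)+O(1)$ near $O$ and a bounded time elsewhere. This gives the stated period.

Suppose that this orbit had a nontrivial Floquet multiplier of modulus one. The eigenvector would give a nonzero fixed vector of $D\mathcal G^\times U_1\,D\mathcal L\,U_2$, with $U_1,U_2$ diagonal and unitary. This is impossible near $\rho_h$, because $\|D\mathcal L\|\to0$. Hence the limit cycle is hyperbolic. ∎

## 5 The full mechanical system

### 5.1 Setup

Put $x_j=\eta(Z_j+\bar Z_j)$ and $\dot x_j=i\eta\omega_j(Z_j-\bar Z_j)$. Then (1) becomes $\dot Z_j=i\omega_jZ_j+O(\eta)$.

By (A3), a near-identity polynomial change of variables, periodic in $t$, removes all terms of order $\eta$ except those in

$$\begin{aligned}\dot Z_1&=i\omega_1Z_1+\eta\Big(-\mu m_1Z_1+\frac{ig}{2\omega_1}\bar Z_1Z_2-\frac{if_1}{4\omega_1}e^{i\Omega t}\Big)+O(\eta^2),\\ \dot Z_2&=i\omega_2Z_2+\eta\Big(-\mu m_2Z_2+\frac{ig}{8\omega_1}Z_1^2\Big)+O(\eta^2),\\ \dot Z_k&=(i\omega_k-\eta\mu m_k)Z_k+O(\eta^2),\qquad k\ge3 .\end{aligned}$$

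Use the slow time $\tau=\eta\Omega t/\omega_1$, in which the forcing phase $\omega_1\tau/\eta$ does not depend on $\delta$. Set

$$Z_1=-\frac{4i\omega_1\operatorname{sgn}f_1}{|g|}\,u\,e^{i\Omega t},\qquad Z_2=-\frac{2i\omega_1}{g}\,v\,e^{2i\Omega t},\qquad Z_k=w_ke^{i\omega_k\tau/\eta}.$$

For $Y=(u,v,w_3,\dots,w_n)$, we obtain

$$Y'=\mathcal N(Y;\delta)+\eta\,\mathcal R(Y,\tau;\delta,\eta). \tag{20}$$

The field $\mathcal N$ consists of (2) and the uncoupled stable equations

$$w_k'=-(\mu m_k+i\delta\omega_k/\omega_1)w_k .$$

On bounded sets, $\mathcal R$ and its derivatives in $(Y,\delta)$ are bounded uniformly in $\tau$ and $\eta$.

Equation (20) is invariant under a shift by one forcing period combined with a rotation of each $w_k$. Any solution or integral manifold that is unique near a set in $\{w_k=0\}$ is therefore periodic in the original variables.

### 5.2 Homoclinic orbits and invariant tori

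*Proof of Theorem 2.* The hyperbolic equilibrium $O$ continues to a unique nearby bounded solution of (20). This is a saddle periodic orbit of (1).

Let $Y_h$ be a generic homoclinic solution of $\mathcal N$ at $\delta_h$. By Palmer's theorem [17], the operator $y\mapsto y'-D\mathcal N(Y_h)y$, acting from $C_b^1$ to $C_b$, is Fredholm of index zero. Genericity means that its kernel is spanned by $Y_h'$ and that $\partial_\delta\mathcal N(Y_h)$ is not in its range. Hence

$$(y,d)\mapsto\big(y'-D\mathcal N(Y_h)y-d\,\partial_\delta\mathcal N(Y_h),\ \langle y(0),Y_h'(0)\rangle\big)$$

is an isomorphism. The contraction principle gives a solution $Y_h+O(\eta)$ of (20) at some $\delta=\delta_h+O(\eta)$.

For large $|\tau|$ this solution stays near the saddle periodic orbit, so it converges to that orbit in both time directions. It is distinct from that orbit because it is close to $Y_h$. This proves (1).

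The limit cycles of Theorem 1 are also hyperbolic for $\mathcal N$. We use the integral manifold theorem [18, Ch. VII]. It states that a hyperbolic limit cycle persists as a unique nearby integral cylinder under perturbations that are small in $C^1$, uniformly in time. The required smallness is uniform over compact families of cycles. The cylinder is periodic in the original variables, so it defines an invariant two-torus. This proves (2). ∎

## 6 Conclusion

We have analysed homoclinic bifurcations of quasi-periodic orbits near a 1:2 internal resonance with the lower mode forced. The results hold for every nonzero conservative quadratic coupling and every ratio of modal dampings.

- **Undamped ROM.** The saddle has two transverse homoclinic loops, whose Melnikov integrals have opposite signs.
- **Weakly damped ROM.** Homoclinic bifurcations are dense in frequency intervals, and each terminates a branch of tori. No finite list of bifurcation points can be complete on such an interval.
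- **Full system.** Arbitrarily many of the homoclinic orbits persist, together with tori of arbitrarily long modulation period.

The results are asymptotic. We do not estimate how small the damping must be, and we do not identify the two bifurcations computed in [1] with particular symbolic sequences. Exact density is proved for the ROM, while for the full system we obtain any prescribed finite resolution. Our tori are of saddle type and may be quasi-periodic or phase-locked. The period-doubling cascades and chaotic attractors observed in [1] are not addressed.

## Appendix A. Eigenvalues of the saddle

Use the scaling of Sect. 3. Let $\gamma_1=(\mu m_1+i\delta)/R$ and $\gamma_2=(\mu m_2+i(2\delta+\Delta))/R$. The characteristic polynomial of the Jacobian is

$$\big[(\lambda+\gamma_1)(\lambda+\gamma_2)+2(x^2+y^2)\big]\big[(\lambda+\bar\gamma_1)(\lambda+\bar\gamma_2)+2(x^2+y^2)\big]-(p^2+q^2)(\lambda+\gamma_2)(\lambda+\bar\gamma_2).$$

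At $O$, with $\mu=\Delta=0$, it equals

$$\lambda^4-(1-8a^2-5a^4)\lambda^2+4a^4(1-a^2)(3-a^2).$$

Hence $\alpha=2\sqrt3\,a^2(1+O(a^2))$ and $\beta=1+O(a^2)$.

To first order in $\mu$, the coefficients of $\lambda^3$ and $\lambda$ are $2(m_1+m_2)\mu/R$ and $-2(m_2+O(a^2))\mu/R$. Changes in the even coefficients move the roots $\pm\alpha$ symmetrically. The sum of the two weak eigenvalues is therefore

$$-2\big(m_2+O(a^2)\big)\mu/R+O(\mu^2).$$

Consequently, in (16),

$$\nu(0,0)=\nu_*\mu+O(\mu^2),\qquad \nu_*>0. \tag{21}$$

The sign of $\nu_*$ persists for small $\Delta$.

## Appendix B. Proof of Lemma 1

The passage takes time $T=\ln(1/h)$. During it,

$$\dot I=-\nu I,\qquad \dot K=(\beta_2-\beta_1)K,\qquad I(0)=h,\quad K(0)=\xi'\zeta' .$$

After the rescaling of Sect. 4.1, the Jacobian of this planar system has norm below $1/10$. The first and second derivatives of its flow, with respect to initial data and parameters, are therefore $O(1/h)$ up to time $T$. The remaining relations are

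$$\xi=\xi'\exp\Big(-\int_0^T\beta_1\Big),\qquad \zeta'=\zeta\exp\Big(-\int_0^T\beta_2\Big),\qquad \tilde h=I(T).$$

Since $\beta_j\ge12$, the second relation is a contraction in $\zeta'$, and $\xi,\zeta',K(0)=O(h^{12})$.

Let $D(h)$ be the value of $I(T)$ when $K(0)=0$. Differentiation in $h$ costs a factor $O(1/h)$ through $T$, and the flow derivatives cost at most another such factor. This gives the $O(h^9)$ bounds.

At $\mu=0$, the coefficient of $s^2w^2$ in the identity $\dot H=0$ is $-\gamma\,\partial_I\nu(0,0)$. Hence $\partial_I\nu(0,0)=0$ at $\mu=0$. Together with (21), this gives the Taylor expansion

$$\nu(I,0)=\nu_*\mu+O(\mu^2+\mu|I|+I^2).$$

Along the solution with $K=0$,

$$D=h\exp\Big(-\int_0^T\nu\Big),\qquad \partial_hD=\exp\Big(-\int_0^T(\nu+I\partial_I\nu)\Big)+\frac{\nu(D,0)\,D}{h}.$$

If $h$ is comparable to $\mu$, then $T=\ell+O(1)$, $\nu=\nu_*\mu+O(\mu^2)$, $I\partial_I\nu=O(\mu^2)$ and $\partial_\delta\nu=O(\mu)$. The three stated estimates follow.

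For fixed $\mu$ and $h\to0$, both $\nu$ and $\nu+I\partial_I\nu$ exceed $\nu(0,0)/2>0$. Hence $D$ and its first derivatives tend to zero. ∎

## References

1. H. Liang, S. Jain, M. Li, Bifurcation analysis of quasi-periodic orbits of mechanical systems with 1:2 internal resonance via spectral submanifolds, arXiv:2412.02100 (2024).
2. M. Li, G. Haller, Nonlinear analysis of forced mechanical systems with internal resonance using spectral submanifolds, Part II, *Nonlinear Dyn.* 110 (2022).
3. G. Gobat, L. Guillot, A. Frangi, B. Cochelin, C. Touzé, Backbone curves, Neimark–Sacker boundaries and appearance of quasi-periodicity in nonlinear oscillators, *Meccanica* 56 (2021).
4. P. R. Sethna, Vibrations of dynamical systems with quadratic nonlinearities, *J. Appl. Mech.* 32 (1965).
5. P. D. Drummond, K. J. McNeil, D. F. Walls, Non-equilibrium transitions in sub/second harmonic generation I, *Optica Acta* 27 (1980).
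6. B. Banerjee, A. K. Bajaj, Amplitude modulated chaos in two degree-of-freedom systems with quadratic nonlinearities, *Acta Mech.* 124 (1997).
7. G. Kovačič, S. Wiggins, Orbits homoclinic to resonances, with an application to chaos in a model of the forced and damped sine-Gordon equation, *Physica D* 57 (1992).
8. G. Haller, *Chaos Near Resonance*, Springer (1999).
9. R. Camassa, G. Kovačič, S.-K. Tin, A Melnikov method for homoclinic orbits with many pulses, *Arch. Ration. Mech. Anal.* 143 (1998).
10. D. V. Turaev, L. P. Shilnikov, On Hamiltonian systems with homoclinic curves of a saddle, *Soviet Math. Dokl.* 39 (1989).
11. A. J. Homburg, Global aspects of homoclinic bifurcations of vector fields, *Mem. Amer. Math. Soc.* 121 (1996).
12. N. Brännström, V. Gelfreich, Drift of slow variables in slow-fast Hamiltonian systems, *Physica D* 237 (2008).
13. C. Bonatti, L. J. Díaz, Persistent nonhyperbolic transitive diffeomorphisms, *Ann. of Math.* 143 (1996).
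14. L. P. Shilnikov, On the generation of a periodic motion from trajectories doubly asymptotic to an equilibrium state of saddle type, *Math. USSR Sb.* 6 (1968).
15. N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979).
16. Yu. S. Ilyashenko, S. Yu. Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, *Russian Math. Surveys* 46 (1991).
17. K. J. Palmer, Exponential dichotomies and transversal homoclinic points, *J. Differential Equations* 55 (1984).
18. J. K. Hale, *Ordinary Differential Equations*, 2nd ed., Krieger (1980).
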